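\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newtheorem*{rmk*}{Remark}

\newcommand{\perm}{\mathrm{perm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip\noindent\ignorespaces}

\begin{document}

\title{The Complexity of Counting Patterns in Random Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
How hard is it to count the occurrences of a pattern in a uniformly random permutation of size $n$?

We construct patterns for which it is $\#\mathsf P$-hard to find the right count even on an $n^{-c}$ fraction of all permutations. Under the randomized exponential time hypothesis, we show that the optimal expected running time for counting patterns in a random permutation is $2^{n^{1/2+o(1)}}$.

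For fixed $k$, we prove that computing the $k$-profile on a small fraction of all permutations in time $n^a$ yields a worst-case algorithm with exponent arbitrarily close to $2a$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\pi\in S_n$ and $\sigma\in S_k$. A \emph{copy} of the pattern $\sigma$ in $\pi$ is a set of $k$ entries of $\pi$ whose relative order is that of $\sigma$. We write $N_\sigma(\pi)$ for the number of copies. The vector $\mathbf P_k(\pi)$ of the $k!$ densities $N_\sigma(\pi)/\binom nk$ is the \emph{$k$-profile} of $\pi$.

\begin{example*}
The copies of $231$ in $\pi=3\,1\,4\,5\,2$ are $342$, $352$ and $452$, so $N_{231}(\pi)=3$.
\end{example*}

When $\pi$ is uniformly random, much is known about the distribution of these numbers. Janson, Nakamura and Zeilberger~\cite{JNZ} proved a joint central limit theorem. Even-Zohar~\cite{EZ} split the $k$-profile into components of orders $1,n^{-1/2},\dots,n^{-(k-1)/2}$, and expressed several classical rank tests in terms of them. Such tests make it necessary to \emph{compute} pattern counts. Under the null hypothesis of independence, the input to that computation is a uniform permutation.

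The computational problem has been studied in the worst case. Bose, Buss and Lubiw~\cite{BBL} showed that it is $\#\mathsf P$-complete. Berendsohn, Kozma and Marx~\cite{BKM} gave algorithms with running times $n^{k/4+o(k)}$ and $O(1.6181^n)$. They also ruled out time $f(k)\,n^{o(k/\log k)}$ under the exponential time hypothesis, and Opler~\cite{Opler} extended this to approximate counting. Even-Zohar and Leng~\cite{EZL} computed the $3$-profile in nearly linear time and the $4$-profile in time $\tilde O(n^{3/2})$. See~\cite{DG,BL} for further progress on small $k$.

The hard instances behind these lower bounds are highly structured, and one may hope that typical permutations are much easier. There is some support for this hope. A random permutation contains all patterns of length up to $n^{1/2-o(1)}$~\cite{HK}, so detecting them is trivial. Marcussen, Rubinfeld and Sudan~\cite{MRS} showed that one can certify in time $\mathrm{poly}(k)$ that a pattern count in a long random sequence is close to its mean. We are not aware of any earlier hardness result for counting patterns in uniform permutations.

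\medskip

We show that exact counting remains hard. An algorithm has \emph{success $\delta(n)$} if, for all large $n$, it is correct with probability at least $\delta(n)$ over a uniform $\pi\in S_n$ and its own random choices. A sequence of patterns $(\sigma_n)$ is \emph{explicit} if $\sigma_n$ can be written down in time polynomial in $n$. In particular, $\sigma_n$ does not depend on $\pi$.

\begin{thm}
\label{sharp}
There are $c>0$ and an explicit sequence $(\sigma_n)$ with the following property. If a randomized polynomial-time algorithm computes $N_{\sigma_n}(\pi)$ with success $n^{-c}$, then $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$.
\end{thm}

Our second result determines the expected running time up to a polylogarithmic factor in the exponent. It uses the randomized exponential time hypothesis, or rETH, which is recalled in Section~\ref{back}.

\begin{thm}
\label{tight}
Consider algorithms that always output the correct count, and let $\pi\in S_n$ be uniform.
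\begin{enumerate}
\item[(a)] There is an algorithm that computes $N_\sigma(\pi)$, for any given pattern $\sigma$ of length at most $n$, in expected time $e^{2\sqrt n}\,n^{O(1)}$.
\item[(b)] There is an explicit sequence $(\sigma_n)$ such that, assuming rETH, no algorithm computes $N_{\sigma_n}(\pi)$ in expected time $2^{\sqrt n/(\log n)^{20}}$ for all large $n$.
\end{enumerate}
\end{thm}

Part~(a) is plain backtracking. The content of the theorem is that backtracking is nearly optimal on random inputs.

The patterns in these two theorems grow with $n$. The third theorem concerns the profile for fixed $k$, as in~\cite{EZ}.

\begin{thm}
\label{profile}
For all $k\in\mathbb N$, $a\ge1$ and $\eps>0$ there is $c>0$ with the following property. Suppose that $\mathbf P_k(\pi)$ can be computed in time $O(n^a)$ with success $n^{-c}$. Then a randomized algorithm computes the $k$-profile of \emph{every} permutation of size $m$ in time $O(m^{2a+\eps})$, with probability at least $2/3$.
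\end{thm}

Thus, passing from worst-case inputs to random ones can at most halve the exponent of the $k$-profile, even if most answers are allowed to be wrong.

\begin{example*}
The proof also applies to single statistics. Suppose that $N_{2413}$ can be computed in time $n^{1+o(1)}$ on one percent of all permutations. Then the triangles of every $m$-vertex graph can be counted in randomized time $O(m^{2+\eps})$, for every $\eps>0$.
\end{example*}

Our reductions use polynomial interpolation, following Lipton's treatment of the permanent~\cite{Lipton}. This method has been applied to subgraph counts in random graphs~\cite{GR,BBB,DLV,HS}. The difficulty here is that a random permutation has no numerical entries to interpolate in. One can use the numbers of points in the cells of a grid, but $N_\sigma$ also depends on the order of the points within each row and column. Removing that dependence by inclusion--exclusion takes $2^k$ queries. This is acceptable for Theorem~\ref{profile}, but not for the other two theorems.

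Instead, we design patterns in which the essential points alternate with \emph{separators}. A much smaller inclusion--exclusion confines the separators to thin strips. The few points of $\pi$ in these strips then define a coarse grid, and the count is exactly a polynomial in the cell populations of that grid. We vary these populations within their natural fluctuations, so that the leading coefficient counts the solutions of a given Boolean formula.

Section~\ref{back} collects the tools. Theorems~\ref{sharp} and~\ref{tight} are proved in Section~\ref{proofs}, and Theorem~\ref{profile} in Section~\ref{profiles}. Section~\ref{apps} gives consequences for short patterns.

\section{Background}
\label{back}

We review the facts that we need about random point sets, and then those from complexity theory.

\head{Poisson Point Sets}
A finite set $P\subset\mathbb R^2$ with distinct $x$-coordinates and distinct $y$-coordinates defines a permutation $\perm(P)$, by reading the ranks of the heights from left to right. We abbreviate $N_\sigma(\perm(P))$ to $N_\sigma(P)$. If $P$ is a Poisson process of intensity $\nu$ on $[0,1]^2$, then $\perm(P)$ is uniform given its size, and the restrictions of $P$ to disjoint regions are independent.

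The first lemma bounds the effect of adding points. The second is the box inequality familiar from the theory of Gowers norms.

\begin{lemma}
\label{plant}
Let $C_1,\dots,C_\ell$ be disjoint regions, each containing $\Lambda$ points of a Poisson process in expectation. Add $j_i\le J$ independent uniform points to each $C_i$. The law of the new set has a density $f$ with respect to the old law, and $E[f^2]\le\exp(\ell J^2/\Lambda)$.
\end{lemma}

\begin{proof}
By independence it suffices to treat one region. If it holds $X$ points, then $f=X(X-1)\cdots(X-j+1)/\Lambda^j$. Hence $E[f^2]=\sum_i\binom ji^2 i!\,\Lambda^{-i}\le\exp(j^2/\Lambda)$.
\end{proof}

If $\Pr'$ has density $f$ with respect to $\Pr$, and $E[f^2]\le D$, then Cauchy--Schwarz gives, for every event $\mathcal A$,
\begin{equation}
\label{transfer}
{\Pr}'[\mathcal A]\le\sqrt{D\Pr[\mathcal A]}
\qquad\text{and}\qquad
\bigl|{\Pr}'[\mathcal A]-\Pr[\mathcal A]\bigr|\le\sqrt{D-1}.
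\end{equation}

\begin{lemma}
\label{cube}
Let $Y_0$ and $Y_i^0,Y_i^1$, for $1\le i\le\ell$, be independent, where $Y_i^0$ and $Y_i^1$ have the same law. Let $f$ take values in $[0,1]$, and let $\delta=E[f(Y_0,Y_1^0,\dots,Y_\ell^0)]$. Then
$$ E\prod_{\omega\in\{0,1\}^\ell}f(Y_0,Y_1^{\omega_1},\dots,Y_\ell^{\omega_\ell})\;\ge\;\delta^{2^\ell}. $$
\end{lemma}

\begin{proof}
Condition on all arguments but the last. By Cauchy--Schwarz, the function $f(\dots,Y_\ell^0)f(\dots,Y_\ell^1)$ has mean at least $\delta^2$. Absorb $Y_\ell^0,Y_\ell^1$ into $Y_0$ and use induction.
\end{proof}

We describe our algorithms as sampling real coordinates and Poisson variables. Using $b$ extra bits of precision makes the error in total variation $2^{-b}$, at a cost polynomial in $b$ per sample. Taking $b=\nu$ in Section~\ref{proofs} and $b=\log^2m$ in Section~\ref{profiles} makes these errors negligible.

\head{Complexity and Decoding}
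The hypothesis \emph{rETH} states that for some $\delta>0$, no bounded-error randomized algorithm decides satisfiability of $3$-CNF formulas with $N$ clauses in time $O(2^{\delta N})$. By the sparsification lemma~\cite{IPZ}, this is equivalent to the usual version in terms of variables. We denote by $\#\varphi$ the number of satisfying assignments to the variables that occur in a formula $\varphi$.

We use two published results.
\begin{itemize}
\item \emph{List decoding} (Sudan~\cite{Sudan}). Given values at $M$ distinct points of a prime field, one can list, in randomized polynomial time, all polynomials of degree at most $d$ that take the given value at more than $2\sqrt{dM}$ of the points.
\item \emph{Amplification} (Cai, Pavan and Sivakumar~\cite{CPS}). If a randomized polynomial-time algorithm computes the permanent of a random matrix over sufficiently large prime fields with inverse polynomial success probability, then $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$.
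\end{itemize}
A permanent can be read off from a single value $\#\varphi$ of a $3$-CNF formula. Therefore $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$ also follows if a polynomial-time algorithm outputs $\#\varphi$ with inverse polynomial probability for every such $\varphi$.

\head{A Universal Graph}
Let $H$ be a graph in which every edge $e=vv'$ carries a $2\times2$ matrix $W_e$, with rows associated to $v$ and columns to $v'$. Its \emph{partition function} is
$$ Z(W)\;=\;\sum_{s:V(H)\to\{1,2\}}\;\prod_{e=vv'}W_e(s_v,s_{v'}). $$
Since our pattern may depend only on $n$, we need one graph that encodes all formulas of a given size.

\begin{lemma}
\label{universal}
For every power of two $N$ one can construct, in time polynomial in $N$, a simple bipartite graph $H_N$ with $O(N\log 2N)$ vertices, all of degree $2$ or $3$, that has the following property. Given a $3$-CNF formula $\varphi$ with at most $N$ clauses, one can find in polynomial time an integer $z$ and matrices $W_e$ with entries in $\{-1,0,1\}$, such that $Z(W)=2^z\,\#\varphi$.
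\end{lemma}

This is a standard use of a routing network. The proof is at the end of Section~\ref{proofs}.

\section{Proofs}
\label{proofs}

Theorems~\ref{sharp} and~\ref{tight} use the same construction with different parameters. We describe the pattern and a random experiment, and prove three lemmas about them.

\head{The Pattern}
Fix integers $g\ge1$ and $\lambda$, with $\lambda$ large. Let $N$ be the largest power of two for which $H=H_N$ has at most $g\lambda$ vertices. Split each side $V,V'$ of $H$ into $g$ \emph{blocks} of at most $\lambda$ vertices. Order the vertices in each block, and the edges at each vertex.

We first define a pattern $\rho$. It has an \emph{edge point} $p_e$ for every edge $e$. In addition, every vertex $v$ has its own $\deg(v)-1$ \emph{selectors} $\mathsf s$ and one \emph{spacer} $\mathsf f$. Selectors and spacers are called \emph{separators}. The \emph{word} of a vertex with edges $e_1,e_2$, or $e_1,e_2,e_3$, is respectively
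$$ p_{e_1}\;\mathsf s\;p_{e_2}\;\mathsf f
\qquad\text{or}\qquad
p_{e_1}\;\mathsf s\;p_{e_2}\;\mathsf s\;p_{e_3}\;\mathsf f . $$
The word of a block is the concatenation of the words of its vertices.

The left-to-right order of $\rho$ is divided into $L=3g$ consecutive \emph{columns}. For $1\le h\le g$:
\begin{itemize}
\item column $2h-1$ lists the selectors of the $h$th block of $V'$, and column $2h$ lists its spacers, both in the order of that block's word;
\item column $2g+h$ is the word of the $h$th block of $V$.
\end{itemize}
The bottom-to-top order is divided into $L$ \emph{rows}, defined in the same way with $V$ and $V'$ exchanged. Every point appears once in each order, so this defines $\rho$. For instance, the selectors of the $h$th block of $V$ form an increasing sequence in column $2g+h$ and row $2h-1$.

The pattern $\sigma=\sigma(g,\lambda)$ consists of $\rho$ and $2L+3$ more points, called $a_i$, $b_i$, $q$, $u$ and $r$. Its two orders are
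\begin{align*}
\text{left to right:}\quad&(\text{column }1),\,b_1,\,\dots,\,(\text{column }L),\,b_L,\;q,\;u,\;a_1,\dots,a_L,\;r;\\
\text{bottom to top:}\quad&(\text{row }1),\,a_1,\,\dots,\,(\text{row }L),\,a_L,\;q,\;r,\;b_1,\dots,b_L,\;u.
\end{align*}
The length of $\sigma$ is $O(g\lambda)$.

\head{The Experiment}
Fix also $0<\eta\le1/4$ and an intensity $\nu$. Set
$$ w=\frac{\eta^3}{20\,g\lambda^5},\qquad \Lambda=\nu w^2, $$
and assume $\Lambda\ge1$. Starting at $0$, lay down consecutive intervals $I_1,J_1,\dots,I_L,J_L$ with lengths
$$ |I_i|=\frac1{\nu w}\quad(i\le2g),\qquad |I_i|=14\lambda^5w\quad(i>2g),\qquad |J_i|=\frac1{\nu\eta^2}. $$
These are the \emph{thin} intervals, the \emph{wide} intervals and the \emph{buffers}. Thin intervals and buffers have length at most $w$, so all the intervals fit in $[0,\eta^3]$. We call $[0,\eta^3]^2$ the \emph{main square}. For a point set $P$, let $G(P)$ be the number of copies of $\rho$ in which every point of column $i$ and row $j$ lies in $I_i\times I_j$.

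Divide $[1-\eta,1]$ into equal intervals $K_1<\dots<K_L$. The \emph{anchor regions} are the $2L$ rectangles $K_i\times J_i$ and $J_i\times K_i$. Sample the following independently, with all processes of intensity $\nu$:
\begin{itemize}
\item a Poisson process $P$ on $[0,1]^2$ minus the anchor regions;
\item two Poisson processes $A_i^0,A_i^1$ on each $K_i\times J_i$, and two, $B_i^0,B_i^1$, on each $J_i\times K_i$;
\item four uniform numbers $x^0,x^1,y^0,y^1\in[0,1]$.
\end{itemize}
A vector $\omega\in\{0,1\}^{2L+2}$ picks one of $A_i^0,A_i^1$ and one of $B_i^0,B_i^1$ for every $i$, one of the points $(x^0,2),(x^1,2)$, and one of the points $(2,y^0),(2,y^1)$. Let $R_\omega$ be the union of these $2L+2$ parts.

For each $\omega$, conditionally on its size $n$, the permutation $\perm(P\cup R_\omega)$ is uniform among those whose last entry is not $n$. Its law is thus within $1/n$ of uniform in total variation, and has density at most $2$.

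Let $Q$ be the number of points of $P$ in the rectangle with opposite corners $(x^0,y^0)$ and $(x^1,y^1)$. Put
$$ \Delta=\mathrm{sign}\bigl((x^0-x^1)(y^0-y^1)\bigr)\;Q\;\prod_{i=1}^L\bigl(|A_i^0|-|A_i^1|\bigr)\bigl(|B_i^0|-|B_i^1|\bigr). $$
Let $\mathcal E$ be the event that $\Delta\ne0$, that $x^0,x^1,y^0,y^1\in(\eta,1-\eta)$, and that no point of $P$ in the main square has a coordinate in a buffer.

\begin{lemma}
\label{pin}
On the event $\mathcal E$,
\begin{equation}
\label{pinning}
\sum_\omega(-1)^{|\omega|}N_\sigma(P\cup R_\omega)\;=\;\Delta\cdot G(P).
\end{equation}
This remains true, with the same $\Delta$, if points are added to $P$ in the rectangles $I_i\times I_j$. If $g=1$, then $\Pr[\mathcal E]=1-O(\sqrt\eta)$. If $\eta=1/4$, then $\Pr[\mathcal E]\ge(2g)^{-O(g)}$.
\end{lemma}

\begin{proof}
A copy that misses one of the $2L+2$ parts cancels when the corresponding coordinate of $\omega$ is flipped. So consider a copy that meets all the parts. Its points $(x,2)$ and $(2,y)$ are the highest and the rightmost ones, and hence play the roles of $u$ and $r$. The pattern has exactly $L$ points other than $r$ to the right of $u$, and all the regions $K_i\times J_i$ lie to the right of $x$. Thus the copy has exactly one point in $K_i\times J_i$, and it plays $a_i$. Symmetrically, the point in $J_i\times K_i$ plays $b_i$.

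Any choice of these points extends to a copy of $\sigma$ by choosing $\rho$ and $q$ separately. The points of $\rho$ must lie in the main square, where the buffers are empty, so there are $G(P)$ choices for them. The point $q$ may be any point of $P$ that lies horizontally between $b_L$ and $x$, and vertically between $a_L$ and $y$. The alternating sum of the number of such points over the four choices of $(x,y)$ is $Q$, with the sign that appears in $\Delta$. Summing over the $a_i$ and $b_i$ gives~\eqref{pinning}. Points added to the rectangles $I_i\times I_j$ affect neither $\Delta$ nor $\mathcal E$.

Each of the $2L$ buffer strips of the main square contains $\eta$ points in expectation, and each anchor region contains $\mu=1/(\eta L)$. Let $g=1$. Two independent Poisson variables of mean $\mu$ agree with probability $O(\mu^{-1/2})=O(\sqrt\eta)$. With probability $1-O(\eta)$, the rectangle defining $Q$ lies in $(\eta,1-\eta)^2$ and has both sides at least $\eta$. In that case $Q$ is Poisson with mean at least $\nu\eta^2\ge1/\eta$. This gives the first estimate.

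Now let $\eta=1/4$. The two samples in an anchor region differ in size with probability at least $\mu e^{-2\mu}=\Omega(1/g)$. The buffers are empty with probability $e^{-O(g)}$. The conditions on the rectangle and on $Q$ hold with probability bounded away from zero. These events are independent.
\end{proof}

\head{Encoding a Formula}
We next look for suitable configurations in the thin strips. Fix $h\le g$. We call the points of $P$ in $I_{2g+h}\times I_{2h-1}$ \emph{selector candidates}, and those in $I_{2g+h}\times I_{2h}$ \emph{spacer candidates}.

Divide $I_{2g+h}$ into $2\lambda$ equal \emph{segments}, each segment into $\lambda^4$ equal \emph{windows}, and each window into seven intervals of length $w$. Divide $I_{2h-1}$ into $3\lambda$ equal \emph{levels} and $I_{2h}$ into $\lambda$ equal levels, numbered upwards. For $j\le\lambda$, a window in segment $2j-1$ is \emph{good} if:
\begin{itemize}
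\item no spacer candidate has its $x$-coordinate in the window;
\item exactly three selector candidates do, and they lie in the second, fourth and sixth intervals of the window, at levels $3j-2$, $3j-1$ and $3j$ respectively.
\end{itemize}

Let $\mathcal F$ be the event that, for all $h$ and $j$, segment $2j-1$ has a good window and segment $2j$ has a spacer candidate at level $j$, and that the same holds with the two axes exchanged. The product of an interval of length $w$ and a thin interval contains one point in expectation. So each window is good with probability $e^{-14}(3\lambda)^{-3}$, independently of the others, and each required spacer is missing with probability $\exp(-7\lambda^3)$. Therefore
\begin{equation}
\label{F}
\Pr[\mathcal F]\;\ge\;1-4g\lambda\,e^{-\Omega(\lambda)}.
\end{equation}
The events $\mathcal E$ and $\mathcal F$ are independent, since they depend on disjoint regions.

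Suppose that $\mathcal F$ holds. To the $j$th vertex in the $h$th block of $V$, assign the first good window in segment $2j-1$ of $I_{2g+h}$. Assign windows on the $y$-axis to the vertices of $V'$ in the same way. The first, third, fifth and seventh intervals of a window are its \emph{slots} $0,1,2,3$. Going right from slot $i$ to slot $i'$ one passes $(i'-i)_+$ selector candidates, where $x_+=\max(x,0)$.

For an edge $e=vv'$, with $v\in V$, and for $0\le i,i'\le3$, let the \emph{target cell} $C_e(i,i')$ be the product of slot $i$ of $v$ and slot $i'$ of $v'$. The target cells are disjoint because $H$ is simple. There are at most $48g\lambda$ of them, and each contains $\Lambda$ points in expectation.

Let $\varphi$ be a formula with at most $N$ clauses, and take $W_e$ and $z$ from Lemma~\ref{universal}. For an edge $e$ at a vertex $v$, and $s\in\{1,2\}$, define a function on $\{0,1,2,3\}$ by
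$$ \alpha^{e,v}_s=
\begin{cases}
\mathbf 1_s & \text{if $e$ is the second edge at $v$},\\
\mathbf 1_{s-1}-2\cdot\mathbf 1_s+\mathbf 1_{s+1} & \text{otherwise},
\end{cases} $$
where $\mathbf 1_s$ is the indicator of $s$. Give the target cell $C_e(i,i')$ the weight
$$ T_e(i,i')=\sum_{s,s'\in\{1,2\}}W_e(s,s')\,\alpha_s^{e,v}(i)\,\alpha_{s'}^{e,v'}(i'). $$
This is an integer of absolute value at most $9$.

Fix an integer $M\ge3\lambda$. For $t\in\{0,\dots,M\}^g$, obtain $P_t$ from $P$ by adding
$$ 9M+t_h\,T_e(i,i')\;\in\;\{0,\dots,18M\} $$
uniform points to each $C_e(i,i')$, where $h$ is the block of the endpoint of $e$ in $V$. If $\mathcal F$ fails, set $P_t=P$.

The target cells are determined by the points in the thin strips, and are disjoint from those strips. Conditioning on these points and applying Lemma~\ref{plant}, we find that for each fixed $t$, the experiment with $P_t$ in place of $P$ satisfies~\eqref{transfer} with
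\begin{equation}
\label{D}
D=\exp\bigl(16000\,g\lambda M^2/\Lambda\bigr).
\end{equation}

Let $d_h\le3\lambda$ be the number of edges at the $h$th block of $V$.

\begin{lemma}
\label{poly}
On the event $\mathcal F$, the number $G(P_t)$ is given by an integer polynomial in $t$, of degree at most $d_h$ in $t_h$.
\end{lemma}

\begin{proof}
Cut each wide interval on the $x$-axis at the $x$-coordinates of all its selector and spacer candidates. Do likewise on the $y$-axis. Call the products of the resulting pieces \emph{tiles}. They do not depend on $t$, and every target cell lies in one tile.

In the word of a block, any two edge points have a separator between them. Hence the required order of the edge points follows from their order relative to the separators. For a given choice of separators, whether the edge points complete a copy of $\rho$ therefore depends only on their tiles. It follows that
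\begin{equation}
\label{tiles}
G(P_t)=\sum_{(C_e)}\;S\bigl((C_e)_e\bigr)\prod_e|P_t\cap C_e| .
\end{equation}
Here $C_e$ ranges over the tiles in the column and row prescribed for $p_e$, and $S$ counts the compatible choices of separators. The number $S$ does not depend on $t$. In every product, exactly $d_h$ tiles lie in column $2g+h$, and their populations are affine functions of $t_h$.
\end{proof}

\begin{lemma}
\label{lead}
On the event $\mathcal F$, the coefficient of $\prod_ht_h^{d_h}$ in this polynomial equals $\kappa\,2^z\,\#\varphi$, where $\kappa$ is a positive integer that can be computed from $P$ in polynomial time.
\end{lemma}

\begin{proof}
By~\eqref{tiles}, the coefficient is a sum over all ways to place the edge points in target cells. Each placement contributes the product of the weights of its cells, times the number of compatible choices of separators.

Consider a placement with at least one compatible choice, and a block with $\ell$ vertices. The edge points of this block lie in its $\ell$ assigned windows. Those of consecutive vertices are separated by a spacer, and the windows contain no spacer candidates. So the $\ell$ vertices use nonempty, disjoint sets of windows, in increasing order. This forces every vertex to use exactly its own window. The same holds on the other axis, and hence $p_e$ lies in one of the cells $C_e(i,i')$.

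The $j$th spacer of a block must now lie between windows $j$ and $j+1$, or beyond the last window if $j=\ell$, and the spacers must form an increasing sequence. The number of such sequences does not depend on the slots. It is positive by $\mathcal F$, and can be found by dynamic programming. Let $\kappa$ be the product of these numbers over all $2g$ blocks, where an empty block contributes $1$.

The selector candidates in the assigned windows of a block form an increasing sequence. The selectors of different vertices can therefore be chosen independently. If the edge points of a vertex of degree three lie in slots $i_1,i_2,i_3$, then there are $(i_2-i_1)_+(i_3-i_2)_+$ choices. For degree two, the second factor is omitted.

Now expand each weight $T_e$ by its definition. The sum over the slots factors over the vertices. The second difference of $x_+$ is the indicator of $x=0$, so a vertex $v$ of degree three gives
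$$ \sum_{i_1,i_2,i_3}\alpha^{e_1,v}_{s_1}(i_1)\,\alpha^{e_2,v}_{s_2}(i_2)\,\alpha^{e_3,v}_{s_3}(i_3)\,(i_2-i_1)_+(i_3-i_2)_+
=\begin{cases}1&\text{if }s_1=s_2=s_3,\\0&\text{otherwise.}\end{cases} $$
Likewise, a vertex of degree two gives the indicator of $s_1=s_2$. Thus each vertex carries a single value in $\{1,2\}$, and the coefficient is $\kappa Z(W)=\kappa\,2^z\,\#\varphi$.
\end{proof}

In both proofs below, $\nu=3\cdot2^{j-1}$ for a large integer $j$, and the other parameters are functions of $\nu$. We define $\sigma_n=\sigma(g,\lambda)$ for all $n\in[2^j,2^{j+1})$, and choose $\sigma_n$ arbitrarily for small $n$. This sequence is explicit. A query is \emph{in range} if its size lies in $[2^j,2^{j+1})$. Each set $P\cup R_\omega$ is in range with probability $1-e^{-\Omega(\nu)}$. Given a formula $\varphi$, we take the least large $j$ for which $N$ is at least the number of its clauses.

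\head{Proof of Theorem~\ref{sharp}}
Take
$$ g=1,\qquad \lambda=\lfloor\nu^{1/100}\rfloor,\qquad \eta=1/\lambda,\qquad M=\lambda^2,\qquad c=10^{-6}. $$
Then $\nu$ is polynomial in the size of $\varphi$. Also $\Lambda\ge\lambda^{84}/400$, so $D-1=O(\lambda^{-79})$ by~\eqref{D}. There are $2^8=256$ vectors $\omega$.

Suppose that a polynomial-time algorithm has success $n^{-c}$. Perform the experiment once, and give up unless $\mathcal E\cap\mathcal F$ holds. For every $t\in\{0,\dots,M\}$ and every $\omega$, run the algorithm on $\perm(P_t\cup R_\omega)$ with fresh random choices. Substituting the answers in~\eqref{pinning} gives a guess for each $G(P_t)$.

First consider the unperturbed sets $P\cup R_\omega$. Each of them is in range and is answered correctly with probability at least $\nu^{-c}/2$. By Lemma~\ref{cube}, this happens for all $256$ of them with probability at least $(\nu^{-c}/2)^{256}$, which exceeds $\lambda^{-1/20}$ for large $\nu$. By~\eqref{transfer}, replacing $P$ by $P_t$ changes this probability by $O(1/\lambda)$. By Lemma~\ref{pin} and~\eqref{F}, the event $\mathcal E\cap\mathcal F$ fails with probability $O(\lambda^{-1/2})$. Writing $\gamma=\lambda^{-1/10}$, we conclude that for each $t$, the probability that we do not give up and guess $G(P_t)$ correctly is at least $2\gamma$.

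Hence, with probability at least $\gamma$, at least $\gamma(M+1)\ge\lambda^{1.9}$ of the guesses are correct. The polynomial of Lemma~\ref{poly} has degree at most $3\lambda$, and $\lambda^{1.9}>2\sqrt{3\lambda(M+1)}$. Its coefficients and $\Delta$ have polynomially many bits. Choose a prime, also with polynomially many bits, that exceeds $M$ and twice the absolute values of all these numbers. List decoding modulo this prime produces a list of polynomial length that contains our polynomial.

Choose a random member of the list, and divide its coefficient of $t^{d_1}$ by $\kappa2^z$. By Lemma~\ref{lead}, this outputs $\#\varphi$ with inverse polynomial probability, for every $\varphi$. The amplification theorem gives $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$. \qed

\head{Proof of Theorem~\ref{tight}}
\textbf{(a)} For $i=1,2,\dots$, list the copies of the pattern formed by the first $i$ entries of $\sigma$, by trying all extensions of the copies listed at the previous step. The expected number of listed copies is at most
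$$ \sum_i\binom ni\frac1{i!}\;\le\;\sum_i\Bigl(\frac{n^{i/2}}{i!}\Bigr)^2\;\le\;e^{2\sqrt n}, $$
and each one is processed in polynomial time.

\medskip\noindent
\textbf{(b)} Take
$$ \lambda=\lceil\log^3\nu\rceil,\qquad g=\lfloor\sqrt\nu/\lambda^7\rfloor,\qquad \eta=1/4,\qquad M=3\lambda. $$
Then $\Lambda=\Omega(\lambda^4)$, so $D=e^{O(g)}$. The graph $H_N$ constructed below has $\Theta(N\log N)$ vertices, and so
$$ N=\Theta\bigl(g\log^2\nu\bigr)=\Theta\bigl(\sqrt\nu/\log^{19}\nu\bigr). $$
In particular, $N$ is within a constant factor of the number of clauses of $\varphi$, and $\nu^{O(g)}=2^{o(N)}$.

Suppose that an always correct algorithm has the stated expected time. For sizes in range, its expected time is then at most
$$ \tau=2^{2\sqrt\nu/(\log\nu)^{20}}=2^{o(N)}. $$
By Lemma~\ref{pin} and~\eqref{F}, we have $\Pr[\mathcal E\cap\mathcal F]\ge\nu^{-O(g)}$. Repeat the experiment until this event occurs. With probability $1-o(1)$, this takes $\nu^{O(g)}$ trials. Then run the algorithm on all the permutations $\perm(P_t\cup R_\omega)$. Their number is $(M+1)^g\,2^{6g+2}=\nu^{O(g)}$. Stop each run after $\nu^{Cg}\tau$ steps, where $C$ is a large constant.

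Say that a query \emph{fails} if it is out of range or its run is stopped. In the unperturbed and unconditioned experiment, Markov's inequality bounds the probability of this by $2\nu^{-Cg}+e^{-\Omega(\nu)}$. By~\eqref{transfer}, each of our queries therefore fails with probability at most
$$ \frac{\sqrt{D\,\bigl(2\nu^{-Cg}+e^{-\Omega(\nu)}\bigr)}}{\Pr[\mathcal E\cap\mathcal F]}\;\le\;\nu^{O(g)-Cg/2}, $$
where the implied constant does not depend on $C$. For large $C$, with probability $1-o(1)$ no query fails.

In that case~\eqref{pinning} gives all the values $G(P_t)$. Taking the $d_h$th finite difference in each $t_h$, and dividing by $\kappa2^z\prod_hd_h!$, yields $\#\varphi$ by Lemmas~\ref{poly} and~\ref{lead}. The total time is $\nu^{O(g)}\tau=2^{o(N)}$, contrary to rETH. \qed

\head{Proof of Lemma~\ref{universal}}
The Bene\v s network with $4N$ inputs and $4N$ outputs has $\Theta(N\log2N)$ vertices. Its inputs and outputs have degree two, and its other vertices have degree four. Every bijection from inputs to outputs is realized by vertex-disjoint paths, which can be found in polynomial time~\cite[\S3.2]{Leighton}. Join the outputs in a path. Add $N$ clause vertices, and join the $i$th one to inputs $3i-2$, $3i-1$ and $3i$.

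By repeating clauses and literals, assume that $\varphi$ has exactly $N$ clauses of three literals each. The first $3N$ inputs represent the occurrences of its variables. Route them so that the occurrences of each variable reach consecutive outputs. Put the identity matrix on the edges of these routes, and on the edges that join two outputs of the same variable. Put the all-ones matrix on all other edges that do not meet a clause vertex.

View $1$ and $2$ as truth values. On an edge from a clause vertex to an input, let $W(1,s)=1$, and let $W(2,s)$ be the indicator that the value $s$ falsifies the literal. Negate the second row on one of the three edges of each clause. Summing over the value of a clause vertex then gives $1$ if the clause is satisfied, and $0$ otherwise. Thus the partition function is $2^z\,\#\varphi$, where $z$ is the number of network vertices on no route.

Finally, replace each vertex of degree $d$ by a path on $d$ vertices, each taking one of its edges, and then subdivide every edge. Put identity matrices on the new path edges and on one half of every original edge. The partition function is unchanged, and the resulting graph $H_N$ is simple and bipartite, with degrees two and three. \qed

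\section{Profiles}
\label{profiles}

We now fix $k$. For $v\in\mathbb Z^{S_k}$, write $N_v=\sum_\sigma v_\sigma N_\sigma$. For $m\times m$ matrices $X=(X_1,\dots,X_k)$, with indices starting at $0$, define
$$ \Phi_m(X)=\sum_{i_1,j_1,\dots,i_k,j_k}v_{\perm\{(ki_h+h,\;kj_h+h)\,:\,1\le h\le k\}}\;\prod_{h=1}^kX_h(i_h,j_h). $$
This is a multilinear form of degree $k$. It is a weighted pattern count in a $km\times km$ grid, in which $X_h$ occupies the cells whose two coordinates are both $h$ modulo $k$. We call these the cells of \emph{class} $h$.

\begin{prop}
\label{form}
For all $k$, $a\ge1$ and $\eps>0$ there is $c>0$ with the following property. If $N_v$ can be computed in time $O(n^a)$ with success $n^{-c}$, then $\Phi_m$ can be evaluated on any $0/1$ matrices in time $O(m^{2a+\eps})$, with probability $1-o(1)$.
\end{prop}

\begin{proof}
We may assume that $m$ is a large power of two. Fix a small $\theta>0$, and put $c=\theta/2^{k+4}$ and $\gamma=m^{-\theta/4}$. The value sought is $O(m^{2k})$ in absolute value, so it suffices to find it modulo a bounded number of primes $p\in[m^\theta,2m^\theta]$. Fix such a prime. Below, $\ell\le m$ is a power of two.

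The proof has three steps. The second follows the decoding method of Sudan, Trevisan and Vadhan~\cite{STV}. Its combination with downward self-reduction in the third step is as in Goldreich and Rothblum~\cite{GR}.

\medskip\noindent
\textbf{(I)} \emph{We evaluate $\Phi_\ell$ on a uniform input over $\mathbb F_p$ with probability at least $\gamma$.}

Divide the unit square into a $k\ell\times k\ell$ grid, and use Poisson processes with $p^3$ expected points per cell. Take two independent samples on the cells of each class, and one sample on the remaining cells. Each $\omega\in\{0,1\}^k$ picks one sample for every class, and so defines a Poisson process $P_\omega$ on the square. Let $X_h^0,X_h^1$ be the matrices of cell populations in the two samples of class $h$.

In the alternating sum over $\omega$, only the $k$-sets that meet every class survive. The points of such a set lie in distinct rows and columns, so its pattern is determined by its cells. By multilinearity,
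$$ \sum_\omega(-1)^{|\omega|}N_v(P_\omega)=\Phi_\ell(X^0-X^1). $$
For small $\theta$, the size of $P_\omega$ lies between $p^3/2$ and $m^3$ with probability $1-o(1)$. By Lemma~\ref{cube}, the given algorithm answers all $2^k$ queries correctly with probability at least $(m^{-3c}/2)^{2^k}\ge2\gamma$. This remains true if we discard queries of more than twice the expected size.

Given an input $X$ over $\mathbb F_p$, choose a uniform $Y$. Sample as above, conditioned on $X^1\equiv Y$ and $X^0\equiv X+Y$ modulo $p$, which can be done cell by cell. Modulo $p$, a Poisson variable of mean $p^3$ has all nontrivial Fourier coefficients at most $\exp(-p^3(1-\cos\frac{2\pi}p))\le e^{-8p}$ in absolute value. So if $X$ is uniform, the conditioned experiment is within $O(m^2pe^{-8p})<\gamma$ of the original one in total variation. This proves~(I).

\medskip\noindent
\textbf{(II)} \emph{Given a uniform $Z$ and the value $\Phi_\ell(Z)$, we evaluate $\Phi_\ell$ on any input $X$ independent of $Z$, with error probability $O(1/(\gamma p))$.}

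Choose a uniform $s\in\mathbb F_p\setminus\{0\}$ and a uniform $U_2$. Define $U_1$ by $X+sU_1+s^2U_2=Z$. Then $s,U_1,U_2$ are independent and uniform. The points $X+tU_1+t^2U_2$, for $t\ne0$, are uniform and pairwise independent. Apply~(I) to each of them, with fresh random choices. By Chebyshev's inequality, at least $\gamma(p-1)/2$ answers are correct, except with probability $O(1/(\gamma p))$.

By exhaustive search, list all polynomials of degree at most $2k$ that agree with that many answers. There are fewer than $b=\lceil4/\gamma\rceil$ of them. Indeed, the agreement sets of $b$ such polynomials would cover at least $2(p-1)-kb^2>p-1$ points.

Except with the above probability, the list includes $f(t)=\Phi_\ell(X+tU_1+t^2U_2)$. Both $f$ and the list are independent of $s$. So the probability that another member of the list agrees with $f$ at $s$ is at most $2kb/(p-1)$. We know $f(s)=\Phi_\ell(Z)$, and hence can identify $f$ and output $f(0)=\Phi_\ell(X)$.

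\medskip\noindent
\textbf{(III)} \emph{We generate the values needed in~(II).}

Let $k'\in[k,2k)$ be a power of two. For $\ell\le2k'$, evaluate $\Phi_\ell$ directly. For larger $\ell$, split the indices into $2k'$ equal intervals, and write each $X_h$ as a sum of $(2k')^2$ blocks. By multilinearity, $\Phi_\ell(X)$ is a sum of boundedly many terms. Each term involves at most $\ell/2$ row indices and at most $\ell/2$ column indices. After an order-preserving relabeling, it is a value of $\Phi_{\ell/2}$.

Choose independent uniform inputs $Z_\ell$, one for each size. Going through the sizes in increasing order, compute $\Phi_\ell(Z_\ell)$ by this reduction, using~(II) with $Z_{\ell/2}$. Finally, apply~(II) with $Z_m$ to the given input. There are $O(\log m)$ applications of~(II), so the total error probability is $o(1)$. The running time is $m^{2a}p^{O(1)}$, with the implied constant depending only on $k$ and $a$. This is $O(m^{2a+\eps})$ for small $\theta$.
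\end{proof}

\head{Proof of Theorem~\ref{profile}}
For $j\le k$, the $j$-profile is a fixed linear function of the $k$-profile. Proposition~\ref{form} therefore applies to every single pattern $\sigma$ of length $j\le k$. Given $\pi\in S_m$, let each of $X_1,\dots,X_j$ be the permutation matrix of $\pi$.

The tuples of $j$ distinct entries of $\pi$ contribute $j!\,N_\sigma(\pi)$ to $\Phi_m$. A tuple with repetitions produces the pattern of its distinct entries, with each entry replaced by an increasing run whose length is its multiplicity. Such tuples thus contribute a fixed linear combination of counts of shorter patterns. By induction on $j$, we recover all the counts. \qed

\section{Applications}
\label{apps}

We record two consequences for short patterns, and then the questions left open by our proofs.

\head{The Exponent of the Profile}
The reduction of Section~\ref{profiles} is uniform in $k$. The lower bound of Berendsohn, Kozma and Marx~\cite{BKM} is proved by a reduction from satisfiability, and so applies to randomized algorithms under rETH. Combining the two gives the following.

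\begin{cor}
Assume rETH. No algorithm computes $\mathbf P_k(\pi)$ for a uniform $\pi\in S_n$, for all $k\le n$, in time $f(k)\,n^{o(k/\log k)}$ and with probability at least $1/100$, where $f$ is computable.
\end{cor}

\head{Patterns of Length Four}
Dudek and Gawrychowski~\cite{DG} related the worst-case complexity of $4$-patterns to counting $4$-cycles in graphs, using patterns with one point in each quadrant. These are the sixteen patterns whose first two entries include exactly one of the values $1$ and $2$. The same configuration gives a lower bound on random inputs. It also covers the sign statistic, which is the component of order $n^{-3/2}$ in the decomposition of the $4$-profile in~\cite{EZ}.

\begin{cor}
Let $N_v$ be the count of one of these sixteen patterns, or the statistic $\sum_{\sigma\in S_4}\mathrm{sign}(\sigma)N_\sigma$. Suppose that it can be computed in time $O(n^a)$, where $a\ge1$, with success $n^{-o(1)}$. Then for every $\eps>0$, the triangles of any $m$-vertex graph can be counted in randomized time $O(m^{2a+\eps})$.
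\end{cor}

\begin{proof}
Place the adjacency matrix $A$ in three quadrants and the identity matrix in the fourth, using a different class for each quadrant. In each of the left and right halves, interleave the columns of the two matrices so that columns with equal indices are adjacent. Do the same with the rows in the top and bottom halves. In each half we may choose which matrix comes first. This gives sixteen inputs to $\Phi_{4m}$, which we evaluate by Proposition~\ref{form}.

Take the alternating sum of these sixteen values. A quadruple of entries cancels unless its two indices agree in each of the four halves. A surviving quadruple runs through all sixteen patterns, each change of choice being a transposition. It therefore receives a fixed coefficient, which is $\pm1$ for a single pattern and $\pm16$ for the sign statistic. The number of surviving quadruples is $\mathrm{tr}(A^3)$, which is six times the number of triangles.
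\end{proof}

\head{Open Questions}
Our long patterns are specially designed, and Theorem~\ref{tight} concerns algorithms that never err. We do not know whether these restrictions can be removed.

\begin{quest}
Does Theorem~\ref{sharp} hold when the pattern is also uniformly random? Does the lower bound $2^{n^{1/2-o(1)}}$ hold for algorithms that may err on a constant fraction of all permutations?
\end{quest}

\end{document}
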